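\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Defining relations for \(3\)-class field towers of length \(3\)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short argument, free of machine computation, is given for the theorem of Bush and Mayer that produced the first \(3\)-class field towers of exact length \(3\). The two defining relations of the Galois group are read off from its transfer kernels. The same proof applies when the transfer target \([9,27]\) is replaced by \([3^n,3^{n+1}]\) for any \(n\ge 2\).
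\end{abstract}

\maketitle

\section{Introduction}

In 1934, Scholz and Taussky \cite{SoTa} studied the \(3\)-class field towers of imaginary quadratic fields through the capitulation of ideal classes in unramified cubic extensions. They asserted that the tower of \(\Q(\sqrt{-9748})\) stops after two steps. Brink and Gold \cite{BrGo} showed in 1987 that the capitulation data do not force this. In 2013, Bush and Mayer \cite[Theorem 4.1]{BuMa} proved that these data, together with the \(3\)-class groups of the four cubic extensions, leave only two possibilities for the Galois group \(G\) of the tower. Both have order \(3^8\) and derived length \(3\).

Their proof is a Magma search through the tree of finite \(3\)-groups, using the \(p\)-group generation algorithm \cite{Ob}. One hypothesis is that a maximal subgroup of \(G\) has abelianization \([q,3q]\) with \(q=9\). Mayer later carried the search to finitely many further values of \(q\); see for instance \cite[Theorem 3.1]{Ma2} for \(q\le 3^6\). In 2026, Ahlqvist and Pink \cite{AhPi} and Luo \cite{Lu} together established finiteness for a much larger class of \(3\)-towers. That work combines computer calculations with deep results on Galois representations, and its finiteness argument does not determine the length. We know of no earlier proof of the theorem of Bush and Mayer that avoids a computer.

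The purpose of this article is to give such a proof. We show directly that \(G\) has the pro-\(3\) presentation
\[
\langle\, x,y \mid y^3(yx^{-1})^3=1,\quad y^3(yx)^3=x^{\pm q}\,\rangle
\]
(see Theorem~\ref{main}). The transfer of an element to a maximal subgroup not containing it is its cube, so the transfer kernels yield these two relations as congruences. Since every element commutes with its own powers, the congruences force the powers involved to be central. Multiplying \(x\) and \(y\) by central elements then makes the relations exact, and \(G\) has room for only two relations. The value of \(q\) plays no role, so we allow any power \(q\ge 9\) of \(3\).

Some ingredients have precedents. Determining transfer kernels from cubes in a small metabelian quotient goes back to \cite{SoTa}; see also \cite{Ma1}. Bartholdi and Bush \cite{BaBu} analyzed a different family of two-relator Schur \(\sigma\)-groups by factoring out a central cube. Our construction of the two groups was guided by the power-commutator presentations in \cite{BuMa} and by the limit groups of Mayer and Newman described in \cite{Ma3}. None of the group-theoretic results of these papers is used in our proofs.

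The paper is arranged as follows. Section~2 recalls the invariants attached to \(G\) and some elementary facts. In Section~3 we derive the two relations and determine the groups they define. Section~4 contains the main theorem, its arithmetic consequence, and a verification that both groups really satisfy the hypotheses.

\section{Arithmetic invariants of Galois groups}

Subgroups of pro-\(3\) groups are always closed, and generation is topological. We write \(h^k=k^{-1}hk\) and \([h,k]=h^{-1}h^k\). The derived subgroup, abelianization and Frattini subgroup of \(H\) are \(H'\), \(H^{ab}\) and \(\Phi(H)\). For integers \(m,n\), the symbol \([m,n]\) stands for \(\Z/m\times\Z/n\).

\begin{definition}
A finitely generated pro-\(3\) group \(G\) is a {\em Schur \(\sigma\)-group} if its relation rank \(r(G)\) equals its generator rank, \(G^{ab}\) is finite, and some automorphism \(\sigma\) of order \(2\) acts on \(G^{ab}\) by inversion.
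\end{definition}

For an imaginary quadratic field \(K\) with nontrivial \(3\)-class group, the Galois group \(\mathrm{G}_3^\infty(K)\) of the \(3\)-class field tower is a Schur \(\sigma\)-group \cite{Sh,KoVe}. Its derived length is the length of the tower, and its abelianization is \(\mathrm{Cl}_3(K)\).

From now on let \(G\) be a pro-\(3\) group with \(G^{ab}\cong[3,3]\). Then \(\Phi(G)=G'\), and the four maximal subgroups of \(G\) correspond to the subgroups of order \(3\) in \(G^{ab}\). For each maximal subgroup \(H\) we have the transfer homomorphism \(V_H:G\to H^{ab}\). Evaluating it with the transversal \(1,g,g^2\) gives
\begin{equation}\label{transfer}
V_H(g)=g^3H'\qquad\text{for } g\notin H.
\end{equation}

\begin{definition}
The {\em transfer target type} \(\tau(G)\) is the family of the four groups \(H^{ab}\). The {\em transfer kernel type} \(\kappa(G)\) is the map \(H\mapsto\ker V_H\). It is {\em equivalent to \((1,4,3,1)\)} if the maximal subgroups can be numbered \(H_1,\dots,H_4\) so that the respective kernels are \(H_1,H_4,H_3,H_1\).
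\end{definition}

\begin{remark}\label{shape}
In that case \(\kappa(G)\) maps the set of maximal subgroups to itself, has exactly two fixed points, and interchanges no two subgroups. We do not assume any correspondence between this numbering and the entries of \(\tau(G)\).
\end{remark}

For \(G=\mathrm{G}_3^\infty(K)\), Artin reciprocity identifies these invariants with the \(3\)-class groups and the capitulation kernels of the four unramified cyclic cubic extensions of \(K\).

\begin{example}\label{field}
For \(K=\Q(\sqrt{-9748})\), the class group computations in \cite[Example 2.1]{BuMa} give \(G^{ab}\cong[3,3]\), \(\tau(G)=\{[3,9]^3,[9,27]\}\) and \(\kappa(G)\) equivalent to \((1,4,3,1)\). Here the exponent \(3\) is a multiplicity.
\end{example}

We shall use two standard facts. First, for a normal subgroup \(L\) of \(G\) put \(L^*=L^3[L,G]\). Modulo \([[L,G],G]\), the commutator \([l,g]\) is multiplicative in \(l\in L\) and in \(g\in G\). As \(G^{ab}\) has exponent \(3\), it induces a bilinear map
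\begin{equation}\label{pairing}
L/L^*\times G/G'\longrightarrow [L,G]/[[L,G],G]
\end{equation}
whose values generate the target. If this map is trivial then \([L,G]=1\), because the finite quotients of \(G\) are nilpotent. We also see that the factors of the lower central series \(G=\gamma_1\ge\gamma_2\ge\cdots\) have exponent dividing \(3\).

Second, write \(G=F/R\) with \(F\) a free pro-\(3\) group of rank \(2\). Then \(R/R^3[R,F]\) has dimension \(r(G)\) over \(\mathbb{F}_3\), and any elements of \(R\) that span this space generate \(R\) as a normal subgroup of \(F\) \cite[\S\,3.9]{NSW}.

\section{Cubes and defining relations}

Fix a power \(q\ge 9\) of \(3\), and assume that
\[
G^{ab}\cong[3,3]\qquad\text{and}\qquad\tau(G)=\{[3,9]^3,[q,3q]\}.
\]
Let \(M\) be the maximal subgroup with \(M^{ab}\cong[q,3q]\). Choose any \(x\in M\setminus G'\) and \(y\in G\setminus M\), and put
\[
c=[x,y],\qquad z=[c,x],\qquad w=x^q,\qquad g_i=yx^i\quad(i=0,1,-1).
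\]
The other three maximal subgroups are \(M_i=\langle g_i,G'\rangle\), and any two of \(x,g_0,g_1,g_{-1}\) generate \(G\). Let \(N\) be the normal closure of \(z\) and \(w\) in \(G\). Our first lemma locates the cubes of the \(g_i\).

\begin{lemma}\label{cubes}
We have \(M'\le N\), and \(N/M'\) is a central subgroup of \(G/M'\) of order \(3\), generated by \(w\). Each \(g_i^3\) lies in \(N\).
\end{lemma}

\begin{proof}
The normal closures of \(x\) and \(c\) are \(M\) and \(G'\), respectively. The subgroup \(\Phi(M)\) is normal in \(G\) and has index \(9\) in \(M\), so it is properly contained in \(G'\). Hence \(c\in G'\setminus\Phi(M)\), and \(M=\langle x,c\rangle\). It follows that \(M'\) is the normal closure of \(z\), so \(M'\le N\).

The conjugates of \(x\) generate \(M^{ab}\), so \(N/M'\) is the group of \(q\)th powers in \(M^{ab}\). It has order \(3\), and is therefore central in \(G/M'\) and generated by \(w\).

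The endomorphism \(m\mapsto[m,y]\) of \(M^{ab}\) has image \(G'/M'\), of index \(3\). Its kernel thus has order \(3\) and equals \(N/M'\). The element \(g_i^3\in M\) commutes with \(g_i\), and commutes with \(x\) modulo \(M'\). Its class therefore lies in this kernel.
\end{proof}

Since \(z\) and \(w\) span \(N/N^*\), we may write
\begin{equation}\label{coordinates}
g_i^3\equiv z^{a_i}w^{b_i}\pmod{N^*},\qquad a_i,b_i\in\mathbb{F}_3 .
\end{equation}
The exponents \(a_i\) control three of the four transfer kernels.

\begin{lemma}\label{kernels}
Each \(a_i\) is nonzero. If \(\{i,j,k\}=\{0,1,-1\}\), then
\[
\ker V_{M_i}=\begin{cases} M&\text{if } a_j=a_k,\\ M_i&\text{if } a_j=-a_k.\end{cases}
\]
\end{lemma}

\begin{proof}
As \(9\mid q\), we have \(N\le\gamma_3\), and so \(N^*\le\gamma_4\). Cubing is an endomorphism of \(G/\gamma_3\), because the derived subgroup of this quotient is central of exponent dividing \(3\). It kills \(g_0\) and \(g_1\), so it is trivial. Thus \(x^3\in\gamma_3\) and \(w\in\gamma_4\). Modulo \(\gamma_4\) we obtain
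\begin{equation}\label{modfour}
g_i^3\equiv z^{a_i}\qquad\text{and}\qquad 1\equiv[x^3,y]=c^{x^2}c^xc\equiv c^3z^3\equiv c^3 .
\end{equation}

Since \(c\) generates \(\gamma_2/\gamma_3\), the homomorphism \(\lambda:G^{ab}\to\gamma_3/\gamma_4\), \(g\mapsto[c,g]\), is surjective. For a maximal subgroup \(H=\langle g,c,\gamma_3\rangle\), the group \(H'\gamma_4/\gamma_4\) is generated by \(\lambda(g)\). If \(\gamma_3/\gamma_4\) were cyclic, we could choose \(H\) with \(H'\gamma_4=\gamma_3\). Nilpotency of \(G/H'\) would then give \(H'=\gamma_3\) and \(|H^{ab}|\le 9\), contrary to the assumption on \(\tau(G)\). Hence \(\lambda\) is an isomorphism and \(|G/\gamma_4|=3^5\).

Consequently \(M_i/M_i'\gamma_4\) has order \(27\), so it equals \(M_i^{ab}\cong[3,9]\). It is generated by \(g_i\), \(c\) and \(z\), and \(z\) has order \(3\) in it because \(\lambda(x)\notin\langle\lambda(g_i)\rangle\). If \(a_i=0\), then \eqref{modfour} would make this group elementary abelian. So \(a_i\ne0\).

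By \eqref{transfer} and \eqref{modfour}, \(V_{M_i}\) sends \(g_j\) and \(g_k\) to the classes of \(z^{a_j}\) and \(z^{a_k}\). Its kernel is therefore a maximal subgroup. It contains \(g_jg_k^{-1}\in M\setminus G'\) if \(a_j=a_k\), and it contains \(g_jg_k\in M_i\setminus G'\) if \(a_j=-a_k\).
\end{proof}

For \(e=\pm1\) consider the words
\[
\rho_1=y^3(yx^{-1})^3,\qquad \rho_2=y^3(yx)^3x^{-eq}.
\]
Their exponent sums in \(x\) and \(y\) are the rows of \(3U\), where
\[
U=\begin{pmatrix}-1&2\\ 1-eq/3&2\end{pmatrix}.
\]
As \(\det U\equiv-1\pmod 3\), the matrix \(U\) is invertible over the \(3\)-adic integers \(\Z_3\). The next proposition is the main step.

\begin{proposition}\label{relations}
If \(\kappa(G)\) is equivalent to \((1,4,3,1)\), then for some \(e=\pm1\) the group \(G\) has generators satisfying \(\rho_1=\rho_2=1\).
\end{proposition}

\begin{proof}
We compare Lemma~\ref{kernels} with Remark~\ref{shape}. If the three \(a_i\) were equal, no \(M_i\) would be fixed by \(\kappa(G)\). So exactly two are equal, which means that one \(M_i\) is sent to \(M\) and the other two are fixed. There is no third fixed point and no interchanged pair, so \(M\) is sent to one of the two fixed subgroups.

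Both lemmas hold for every choice of \(x\) and \(y\). We now take \(y\) in the subgroup that is sent to \(M\), and invert \(x\) if necessary, so that
\[
\ker V_{M_0}=M,\qquad \ker V_{M_1}=\ker V_M=M_1 .
\]
For this choice Lemma~\ref{kernels} gives \(a_1=a_{-1}=-a_0\). By \eqref{transfer}, \eqref{coordinates} and Lemma~\ref{cubes}, we have \(V_M(g_i)=w^{b_i}M'\). Hence \(b_1=0\) and \(b_0=e\) for some \(e=\pm1\). Since \(g_0g_1g_{-1}\in G'\), also \(b_{-1}=-e\). Therefore
\begin{equation}\label{congruences}
g_0^3g_{-1}^3\equiv1,\qquad g_0^3g_1^3\equiv w^e\pmod{N^*}.
\end{equation}

We claim that \(N\) is central. Consider the pairing \eqref{pairing} for \(L=N\). Clearly \(g_i^3\) pairs trivially with \(g_i\), and \(w\) with \(x\). By the first congruence, \(g_0^3\) also pairs trivially with \(g_{-1}\), hence with all of \(G\). By the second, \(w\) then pairs trivially with \(g_1\), hence with all of \(G\). As \(a_0\neq0\), the elements \(g_0^3\) and \(w\) span \(N/N^*\). So the pairing is trivial and \([N,G]=1\).

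Now \(N^*\) consists of the cubes of elements of \(N\), and \eqref{congruences} says that \(\rho_1(x,y)=n_1^3\) and \(\rho_2(x,y)=n_2^3\) with \(n_1,n_2\in N\). For \(s,t\in N\) we get
\[
\rho_1(xs,yt)=(n_1s^{-1}t^2)^3,\qquad \rho_2(xs,yt)=(n_2s^{1-eq/3}t^2)^3 .
\]
Since \(U\) is invertible, we can choose \(s\) and \(t\) so that both are trivial. The elements \(xs\) and \(yt\) generate \(G\) because \(N\le\Phi(G)\).
\end{proof}

It remains to determine the groups defined by these relations. We keep the abbreviations \(c=[x,y]\), \(w=x^q\) and \(g_i=yx^i\).

\begin{proposition}\label{groups}
For \(e=\pm1\), the pro-\(3\) group \(\Gamma_e=\langle x,y\mid\rho_1,\rho_2\rangle\) has order \(9q^3\) and derived length \(3\).
\end{proposition}

\begin{proof}
We first bound the order. The element \(\alpha=g_0^3=g_{-1}^{-3}\) commutes with \(g_0\) and \(g_{-1}\), so it is central. Then \(w^e=\alpha g_1^3\) commutes with \(x\) and \(g_1\), so \(w\) is central too. Put \(u=x^y\) and \(v=x^{y^2}\), and note that \(u^q=v^q=w\). By the identity
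\begin{equation}\label{expand}
g_i^3=y^3v^iu^ix^i,
\end{equation}
the two relations read
\[
xu=\alpha^2v^{-1},\qquad ux=\alpha^{-2}w^ev^{-1}.
\]
Thus \([x,u]=\alpha^4w^{-e}\) is central, and \([x,u]^q=[w,u]=1\). As \(q\) is odd, it follows that \((xu)^q=x^qu^q=w^2\). The \(q\)th power of the first relation now gives \(w^3=\alpha^{2q}\), and so \(1=[x,u]^q=w^{6-eq}\). Since \(6-eq\) is \(3\) times a \(3\)-adic unit, \(w^3=1\), and then \(\alpha^q=1\). Hence \(\langle\alpha,w\rangle\) has order at most \(3q\). Modulo this central subgroup, \(\langle x,u\rangle\) is an abelian normal subgroup of order at most \(q^2\) and index at most \(3\). Therefore \(|\Gamma_e|\le9q^3\).

Next we construct a quotient of that order. Consider the ring
\[
A=\Z[T]/\bigl(T^2+T+1+eq,\ q(T-1),\ 3q\bigr).
\]
Modulo the quadratic polynomial alone, \((T-1)^2=-3T-eq\) is divisible by \(3\), so the \(\Z\)-span of \(q(T-1)\) and \(3q\) is already an ideal. Thus \(A\cong[q,3q]\) additively, with basis \(T-1,\,1\). Moreover \(T^3=1\) in \(A\). Let \(\delta:A\times A\to\Z/q\) be the determinant with respect to the basis \(1,T\) of \(A/qA\). On \(A/qA\), multiplication by \(T\) has determinant \(1\) and multiplication by \(T-1\) has determinant \(3\).

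Let \(B\) be the group \(A\times\Z/q\) with product
\[
(a,s)(b,t)=(a+b,\ s+t+\delta(a,b)).
\]
Its commutators are \([(a,s),(b,t)]=(0,2\delta(a,b))\), so \(B\) has class \(2\) and \(B^{ab}=A\). The automorphism \((a,s)\mapsto(Ta,s)\) has order \(3\) and fixes the central element \((eq,\frac12)\). These conditions guarantee a cyclic extension \(E=\langle B,y\rangle\), with \(B\) normal of index \(3\), in which
\[
(a,s)^y=(Ta,s),\qquad y^3=(eq,\tfrac12)
\]
\cite[Theorem 15.3.1]{Ha}. The group \(E\) has order \(9q^3\). It is generated by \(x=(1,0)\) and \(y\), since \(x\) and \(x^y\) generate \(B\). From \(\delta(T^2,T)=-1\), \(\delta(T^2+T,1)=0\) and \eqref{expand} we find
\begin{equation}\label{model}
g_i^3=(eq,\tfrac12)(iT^2,0)(iT,0)(i,0)=\bigl(eq(1-i),\ \tfrac12-i^2\bigr).
\end{equation}
Hence \(g_0^3g_{-1}^3=(3eq,0)=1\) and \(g_0^3g_1^3=(eq,0)=x^{eq}\). So \(E\) is a quotient of \(\Gamma_e\), and comparing orders gives \(\Gamma_e\cong E\).

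Finally, \(E'\le B\) shows that the derived length is at most \(3\). The elements \(c\) and \(c^y\) of \(E'\) have first coordinates \(T-1\) and \((T-1)T\). Their commutator is \((0,6)\), which is nontrivial because \(q\ge9\).
\end{proof}

\section{A criterion for three-stage towers}

The case \(q=9\) of the following theorem, in which \(9q^3=3^8\), is \cite[Theorem 4.1]{BuMa}.

\begin{theorem}\label{main}
Let \(q\ge9\) be a power of \(3\), and let \(G\) be a Schur \(\sigma\)-group such that
\begin{itemize}
\item[(i)] \(G^{ab}\cong[3,3]\),
\item[(ii)] \(\tau(G)=\{[3,9]^3,[q,3q]\}\), and
\item[(iii)] \(\kappa(G)\) is equivalent to \((1,4,3,1)\).
\end{itemize}
Then \(G\) is isomorphic to \(\Gamma_1\) or \(\Gamma_{-1}\). Each of these groups is finite of order \(9q^3\) and has derived length \(3\).
\end{theorem}

\begin{proof}
By Proposition~\ref{relations}, we can write \(G=F/R\) with \(F\) free pro-\(3\) on \(x,y\) and \(\rho_1,\rho_2\in R\), for some \(e=\pm1\). By (i), the image of \(R\) in \(F^{ab}=\Z_3^2\) is \(3\Z_3^2\). This gives a surjection
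\begin{equation}\label{surjection}
R/R^3[R,F]\longrightarrow 3\Z_3^2/9\Z_3^2 .
\end{equation}
The images of \(\rho_1\) and \(\rho_2\) are the rows of \(3U\), which are linearly independent. The left side has dimension \(r(G)=2\), so \(\rho_1\) and \(\rho_2\) span it and hence generate \(R\) as a normal subgroup. Thus \(G\cong\Gamma_e\), and Proposition~\ref{groups} completes the proof.
\end{proof}

With Example~\ref{field} we obtain the arithmetic consequence.

\begin{corollary}
Let \(K\) be an imaginary quadratic field for which \(\mathrm{G}_3^\infty(K)\) satisfies {\rm(i)--(iii)}. Then the \(3\)-class field tower of \(K\) has length exactly \(3\) and degree \(9q^3\) over \(K\). This applies to \(\Q(\sqrt{-9748})\) with \(q=9\).
\end{corollary}

\begin{remark}
The automorphism \(\sigma\) was never used. Theorem~\ref{main} holds for every pro-\(3\) group of relation rank \(2\) that satisfies (i)--(iii).
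\end{remark}

We close by checking that the list of two groups cannot be shortened. This is not needed for the results above.

\begin{proposition}
The groups \(\Gamma_1\) and \(\Gamma_{-1}\) are non-isomorphic Schur \(\sigma\)-groups satisfying {\rm(i)--(iii)}.
\end{proposition}

\begin{proof}
Invertibility of \(U\) gives (i), and \eqref{surjection} then shows that the relation rank is exactly \(2\). The substitution \(x\mapsto x^{-1}\), \(y\mapsto y^{-1}\) sends \(g_i\) to a conjugate of \(g_i^{-1}\), so it inverts the central elements \(g_i^3\) and \(w\). It therefore preserves the relations and defines the required \(\sigma\).

We now work in \(E\), with maximal subgroups \(M=B\) and \(M_i=\langle g_i,E'\rangle\). We know that \(M^{ab}=A\cong[q,3q]\). The ideal \(I=(T-1)A\) has index \(3\), so \(E'=I\times\Z/q\), and the annihilator of \(T-1\) in \(A\) is \(qA\). Since \(\delta(I,I)=3\Z/q\Z\), the quotient \(E'/E''\) is the additive group \(I\times\Z/3\). Its subgroup \(M_i'/E''\) is the image of the endomorphism \(d\mapsto[d,g_i]\), that is, of
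\[
(a,s)\longmapsto\bigl((T-1)a,\ 2i\,\delta(Ta,1)\bigr).
\]
The kernel \(qA\times\Z/3\) has order \(9\), so \(|M_i^{ab}|=27\). The image does not contain \((0,1)\), since \((T-1)a=0\) forces \(a\in qA\). It does contain \((q,0)\), as we see by taking \(a=-(q/3)(T-1)\).

Let \(\zeta\) be the class of \((0,1)\) in \(M_i^{ab}\), an element of order \(3\). By \eqref{model}, the classes of \(g_0^3\), \(g_1^3\), \(g_{-1}^3\) in \(M_i^{ab}\) are \(\zeta^{-1}\), \(\zeta\), \(\zeta\). In particular \(g_i\) has order \(9\) in \(M_i^{ab}\). This group is not cyclic, because \(M_i\) is not abelian. So \(M_i^{ab}\cong[3,9]\), which proves (ii).

As at the end of the proof of Lemma~\ref{kernels}, these three classes give \(\ker V_{M_0}=M\) and \(\ker V_{M_{\pm1}}=M_{\pm1}\). Also \(V_M(g_i)=eq(1-i)\in A\), so \(\ker V_M=M_1\). The numbering \(M_1,M_0,M_{-1},M\) yields (iii).

Lastly, \(V_M(x)=V_M(g_1)-V_M(g_0)=-eq\). Since \(M=\langle x,E'\rangle\) and \(qI=0\), we have \(V_M(h)=h^{-eq}M'\) for all \(h\in M\). The subgroup \(M\) is singled out by its abelianization, which has exponent \(3q\). Hence the isomorphism class of \(\Gamma_e\) determines \(e\).
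\end{proof}

\end{document}
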